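\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Semilinear elastic waves in a half-space]
{Critical exponent for semilinear elastic waves in a half-space with free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the semilinear elastic wave equation in the three-dimensional
half-space with traction-free boundary. Because of Rayleigh surface waves, its
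critical exponent turns out to be $3$ rather than the Strauss exponent
$1+\sqrt2$. For $p>3$, small solutions are global for every $C^2$ nonlinearity
of order $p$. For $1<p\le3$ and a force $|u|^p$ normal to the boundary, every
nonzero profile of the data leads to blow-up at all small amplitudes. In the
whole range $1+\sqrt2<p\le3$ we obtain upper and lower bounds of the lifespan
which match.
\end{abstract}

\maketitle

\section{Introduction}

Let $\R^3_+=\{x=(y,z):y\in\R^2,\ z>0\}$. This paper is concerned with the
following initial-boundary value problem for a displacement
$u=u(t,x)\in\R^3$:
\begin{equation}\label{eq:u}
\begin{cases}
\partial_t^2u-\dv\sigma(u)=F(u),& t>0,\ x\in\R^3_+,\\
\sigma(u)e_3=0,& t>0,\ z=0,\\
u(0,x)=\eps f(x),\quad\partial_tu(0,x)=\eps g(x),& x\in\R^3_+.
\end{cases}
\end{equation}
Here $\sigma(u)=\lambda(\dv u)I+\mu(\nabla u+\nabla u^{T})$ is the stress,
$\lambda,\mu>0$ are the Lam\'e constants, $f,g\in C_0^\infty(\R^3_+;\R^3)$,
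$\eps>0$, and $F$ vanishes to order $p>1$ at the origin. We ask for which $p$
all small solutions are global.

For the scalar equation $\partial_t^2u-\Delta u=|u|^p$ in $\R^3$, John
\cite{John79} showed that the dividing power is $1+\sqrt2$, and Schaeffer
\cite{Sch} proved blow-up at this power. The analogue in other dimensions is the
\emph{Strauss} conjecture \cite{Str}; see \cite{Sid84,GLS,YZ}. In the scalar
theory, the usual boundaries do not move this exponent. For the Neumann problem
in a half-space this follows by reflection. Outside a nontrapping obstacle,
global existence for $p>1+\sqrt2$ is due to Hidano, Metcalfe, Smith, Sogge and
Zhou \cite{HMSSZ}, and blow-up for $p<1+\sqrt2$ to Zhou and Han \cite{ZH11}.

Elastic waves in the whole space behave in a similar way, since the Helmholtz
projections split them into two waves of scalar type. We refer to \cite{KKLS}
for Strichartz estimates, and to \cite{John88,Sid96,Age} for the long time
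theory of the quasilinear system. The latter was extended to the exterior of a
clamped obstacle in \cite{Met,MT}.

A free boundary is different, because it carries \emph{Rayleigh} waves. They
destroy the uniform local energy decay \cite{IN} on which the exterior theory
rests. In the half-space the linear spectral theory is known \cite{DG}, and
weakly nonlinear Rayleigh pulses have been described by geometric optics
\cite{CW}. However, we are not aware of any earlier result on the analogue of the
Strauss problem for \eqref{eq:u}, on either the existence or the blow-up side.
We solve this problem here, and the answer is not the Strauss exponent.

To state the results, let $A=-\dv\sigma$ be the self-adjoint operator in
$L^2(\R^3_+)$ with domain $D(A)=\{v\in H^2:\sigma(v)e_3=0\mbox{ at }z=0\}$, and
let $B=A^{1/2}$. The speeds of the body waves are $c_P=\sqrt{\lambda+2\mu}$ and
$c_S=\sqrt\mu$. The Korn and Sobolev inequalities and elliptic regularity give
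\begin{equation}\label{eq:Korn}
\|v\|_{L^6}\lesssim\|\nabla v\|_{L^2}\approx\|Bv\|_{L^2},\qquad
\|v\|_{L^\infty}\lesssim\|Bv\|_{L^2}+\|Av\|_{L^2}.
\end{equation}

\begin{defi}
We call $u$ a solution of \eqref{eq:u} on $[0,T)$ if
\[
u\in C([0,T);D(A))\cap C^1([0,T);H^1)\cap C^2([0,T);L^2),
\]
$u$ takes the given data, and $\partial_t^2u+Au=F(u)$. The lifespan $T_\eps$ is
the supremum of all $T$ for which such a solution exists.
\end{defi}

Let $F\in C^1$ and $F(0)=0$. We take the following facts from the standard local
theory. The solution exists locally and is unique. If $T_\eps<\infty$, then
$\|u(t)\|_{L^\infty}$ is unbounded on $[0,T_\eps)$. If the data are supported in
$|x|\le R_0$, where $R_0\ge1$, then $u(t)$ is supported in $|x|\le R_0+c_Pt$.
Finally, for each $T_0$ and all small $\eps$, we have $T_\eps>T_0$ and
$\|u(t)\|_{H^2}\le C(T_0)\eps$ on $[0,T_0]$.

Our main results are the following two theorems.

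\begin{thm}\label{th:blow}
Let $1<p\le3$ and $F(u)=|u|^pe_3$.

\noindent{\bf(i):} If $\int g\cdot e_3\,dx>0$, then $T_\eps<\infty$ for every
$\eps>0$. Moreover, there is a constant $C$ such that for $0<\eps\le1$
\[
T_\eps\le
\begin{cases}
C\eps^{-\frac{2(p-1)}{3-p}},&1<p<3,\\
\exp(C\eps^{-2}),&p=3.
\end{cases}
\]

\noindent{\bf(ii):} For every $(f,g)\ne(0,0)$ there is $\eps_0>0$ such that
$T_\eps<\infty$ whenever $0<\eps\le\eps_0$.
\end{thm}

\begin{thm}\label{th:exist}
Let $p>1+\sqrt2$, and let $F\in C^2(\R^3;\R^3)$ satisfy
$|D^kF(u)|\lesssim|u|^{p-k}$ for $k=0,1,2$. For every $(f,g)$ there are
$c,\eps_0>0$ such that the following holds for $0<\eps\le\eps_0$.

\noindent{\bf(i):} When $p>3$, we have $T_\eps=\infty$.

\noindent{\bf(ii):} When $p=3$, we have $T_\eps\ge\exp(c\eps^{-2})$.

\noindent{\bf(iii):} When $p<3$, we have
$T_\eps\ge c\eps^{-\frac{2(p-1)}{3-p}}$.
\end{thm}

\begin{remark}
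Thus the critical exponent of \eqref{eq:u} is $3$, and it belongs to the blow-up
range. For $1+\sqrt2<p\le3$ the bounds in the two theorems agree up to the
constants. We do not claim that the upper bound is sharp for $p\le1+\sqrt2$.
\end{remark}

\begin{remark}
The exponent has a simple heuristic explanation. A Rayleigh wave spreads in two
dimensions only, so its amplitude is $\eps t^{-1/2}$. Its accumulated
self-interaction is $\int^T(\eps t^{-1/2})^{p-1}dt$, and this is of order one
exactly at the times above. Two features prevent us from arguing as in the
scalar case. There is no positive fundamental solution. Also, the Rayleigh front
is slower than both body waves, so it is not the edge of the support.
\end{remark}

\begin{remark}
The proof of Theorem \ref{th:blow} also applies to any $F\in C^1$ with
$|u|^p\le F_3(u)\lesssim|u|^p$ and $|F_1|+|F_2|\le\vartheta F_3$, where
$\vartheta=\vartheta(\lambda,\mu)$ is small. Indeed, the test function $\Psi$
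below then satisfies $F(u)\cdot\Psi\approx|u|^p\Psi_3$. We do not treat blow-up
for forces tangent to the boundary.
\end{remark}

In Section 2 we construct a Rayleigh wave whose normal component is positive
everywhere and which decays slightly faster than a borderline rate. In Section 3
we use it as a test function and prove Theorem \ref{th:blow}. In Section 4 we
prove space-time estimates for the free boundary problem, with the exact loss
caused by Rayleigh waves, and deduce Theorem \ref{th:exist}.

We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of $\eps$ and of the
variables, and $X\approx Y$ if also $Y\lesssim X$. We put $p'=p/(p-1)$,
$\|\cdot\|=\|\cdot\|_{L^2(\R^3_+)}$ and $y=\rho(\cos\theta,\sin\theta)$. Vectors
of $\R^2$ are regarded as horizontal vectors of $\R^3$.

\section{Special solutions of the linear problem}

The linear part of \eqref{eq:u} is its own adjoint, so we look for test
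functions among the solutions of
\begin{equation}\label{eq:lin}
\partial_t^2\Psi=\dv\sigma(\Psi)\quad(z>0),\qquad\sigma(\Psi)e_3=0\quad(z=0).
\end{equation}
Recall from \cite[Chapter 5]{Ach} that the Rayleigh speed is the unique
$c_R\in(0,c_S)$ for which the numbers
\[
\alpha=\sqrt{1-c_R^2/c_P^2},\qquad\beta=\sqrt{1-c_R^2/c_S^2},\qquad
m=\frac{1+\beta^2}2=1-\frac{c_R^2}{2\mu}
\]
satisfy $m^2=\alpha\beta$. Note that $0<\beta<\alpha<1$.

\begin{lemma}\label{le:m}
We have $m\le(\sqrt5-1)/2$. In particular, $m<1/\sqrt2$.
\end{lemma}

\begin{proof}
Since $c_P^2\ge2\mu$, we have $\alpha^2\ge m$. Hence
$m^4=\alpha^2\beta^2\ge m(2m-1)$, that is, $(m-1)(m^2+m-1)\ge0$. As $m<1$, we get
$m^2+m-1\le0$.
\end{proof}

The next lemma is the classical description of plane Rayleigh waves of arbitrary
form; see Chadwick \cite{Cha}.

\begin{lemma}\label{le:plane}
Let $\phi$ be holomorphic near the closed upper half-plane, let $\nu\in S^1$,
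and put $\phi_\kappa=\phi(y\cdot\nu-c_Rt+i\kappa z)$. Then
\[
U_\nu[\phi]:=(\phi_\alpha-m\phi_\beta)\,\nu
+i\alpha\,(\phi_\alpha-m^{-1}\phi_\beta)\,e_3
\]
solves \eqref{eq:lin}.
\end{lemma}

\begin{proof}
Since $\alpha/m=m/\beta$, we have
\[
U_\nu[\phi]=(\nu+i\alpha e_3)\phi_\alpha-m(\nu+i\beta^{-1}e_3)\phi_\beta .
\]
The first term is curl free and solves the wave equation with speed $c_P$. The
second is divergence free and solves it with speed $c_S$. So both solve the
elastic system. At $z=0$ we compute
\[
\sigma(U_\nu[\phi])e_3=2i\mu\Bigl(\alpha-\frac{m^2}\beta\Bigr)\phi'\,\nu
+\bigl((\lambda+2\mu)(1-\alpha^2)-2\mu(1-m)\bigr)\phi'\,e_3=0.\qedhere
\]
\end{proof}

We average these waves over $\nu$. For $0<\delta<1/2$ we choose
\[
\phi(\zeta)=\int_0^\infty(1+\tau-i\zeta)^{-2}\tau^{-\delta}\,d\tau,
\]
which is a constant multiple of $(1-i\zeta)^{-1-\delta}$, and we define
\begin{equation}\label{eq:Psi}
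\Psi(t,x):=\re\Bigl(\frac{ie^{i\pi/4}}{2\pi\alpha}
\int_{S^1}U_\nu[\phi](t,x)\,d\nu\Bigr).
\end{equation}
This is a smooth real solution of \eqref{eq:lin}. To estimate it, let $\re w>0$
and $Q(w)=\sqrt{w^2+\rho^2}$, with the principal branch. Then
$\frac1{2\pi}\int_{S^1}(w-iy\cdot\nu)^{-1}d\nu=1/Q(w)$. Differentiating in $w$
and in $y$, we obtain
\[
\frac1{2\pi}\int_{S^1}\frac{(1,\nu)}{(w-iy\cdot\nu)^2}\,d\nu
=\frac{(w,iy)}{Q(w)^3}.
\]
Therefore, if we set
\[
(H(w),V(w)):=\int_0^\infty\frac{(w+\tau,iy)}{Q(w+\tau)^3}\,\tau^{-\delta}\,d\tau
\in\C\times\C^2,\qquad w_\kappa:=1+\kappa z+ic_Rt,
\]
then
\begin{equation}\label{eq:Psi2}
\Psi=\re\Bigl(e^{i\pi/4}\Bigl[\frac i\alpha\bigl(V(w_\alpha)-mV(w_\beta)\bigr)
+\bigl(m^{-1}H(w_\beta)-H(w_\alpha)\bigr)e_3\Bigr]\Bigr).
\end{equation}

\begin{lemma}\label{le:H}
Let $\re w>0$ and $\im w\ge0$. Put $r_\pm=|w\pm i\rho|$ and
$M(w)=r_+^{-1/2}r_-^{-1/2-\delta}$. Then
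\begin{equation}\label{eq:Hup}
|(H,V)|+r_-|\partial_w(H,V)|\lesssim M(w).
\end{equation}
Moreover, there is $o_\delta>0$, depending only on $\delta$ and tending to $0$
as $\delta\to0$, such that
\begin{equation}\label{eq:Hlow}
\Bigl(\frac1{\sqrt2}-o_\delta\Bigr)M(w)\le\re\bigl(e^{i\pi/4}H(w)\bigr)
\le(1+o_\delta)M(w).
\end{equation}
\end{lemma}

\begin{proof}
We have $|Q|^2=r_+r_-$ and $|w|^2+\rho^2\le r_+^2$. It follows that
\[
\Bigl|\frac{(w,iy)}{Q^3}\Bigr|\le r_+^{-1/2}r_-^{-3/2},\qquad
\Bigl|\partial_w\frac{(w,iy)}{Q^3}\Bigr|\le4r_+^{-1/2}r_-^{-5/2}.
\]
When $w$ is replaced by $w+\tau$, the number $r_+$ increases, and $r_-$ becomes
at least $\max\{r_-,\tau\}$. Integration in $\tau$ gives \eqref{eq:Hup}.

Next, $\int_0^\infty(w+\tau)Q(w+\tau)^{-3}d\tau=1/Q(w)$. Hence
\[
\Bigl|H(w)-\frac{r_-^{-\delta}}{Q(w)}\Bigr|
\le r_+^{-1/2}\int_0^\infty
\frac{|\tau^{-\delta}-r_-^{-\delta}|}{\max\{r_-,\tau\}^{3/2}}\,d\tau
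=o_\delta M(w),
\]
where $o_\delta=\int_0^\infty|\tau^{-\delta}-1|\max\{1,\tau\}^{-3/2}d\tau$. This
tends to $0$ by dominated convergence. The number $r_-^{-\delta}/Q(w)$ has
modulus $M(w)$. Its argument lies in $(-\pi/2,0]$, because
$\im(w^2+\rho^2)\ge0$. This proves \eqref{eq:Hlow}.
\end{proof}

\begin{prop}\label{pr:Psi}
Let $\delta>0$ be small, and put $d(t,x)=1+z+|\rho-c_Rt|$. For $t\ge0$ and
$z\ge0$ we have
\begin{equation}\label{eq:Psi_e}
\Psi_3\approx(1+t+|x|)^{-1/2}\,d^{-1/2-\delta},\qquad
|\Psi|+d\,|\partial_t\Psi|\lesssim\Psi_3 .
\end{equation}
Moreover, $\Psi(0,0)=\Psi_3(0,0)e_3$.
\end{prop}

\begin{proof}
Both $|w_\kappa\pm i\rho|$ are nondecreasing in $\kappa$, so
$M(w_\alpha)\le M(w_\beta)$. By \eqref{eq:Psi2} and \eqref{eq:Hlow},
\[
\Psi_3\ge\Bigl(\frac1m\Bigl(\frac1{\sqrt2}-o_\delta\Bigr)-1-o_\delta\Bigr)
M(w_\beta).
\]
By Lemma \ref{le:m}, the constant is positive for small $\delta$. For
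$\kappa=\alpha,\beta$ we have $|w_\kappa-i\rho|\approx d$ and
$|w_\kappa+i\rho|\approx1+t+|x|$. The upper bounds now follow from
\eqref{eq:Hup}. The last assertion holds because $V=0$ at $y=0$.
\end{proof}

We fix such a $\delta$ from now on. The strict inequality $\delta>0$ is what
allows us to reach $p=3$.

\section{Proof of the blow-up result}

In this section $1<p\le3$ and $F(u)=|u|^pe_3$. We multiply $\Psi$ by a cut-off
in time alone, which preserves the boundary condition, and at $p=3$ we average
over the scale of the cut-off. This scheme comes from the scalar theory
\cite{IS,ISW}. We use it in the form given by Dai, Kubo and Sobajima
\cite[Section 3.1]{DKS}.

\subsection{Preliminaries}

For $\ell\ge1$ let $\Psi^\ell(t,x)=\Psi(t/\ell,x/\ell)$. This function solves
\eqref{eq:lin} and satisfies \eqref{eq:Psi_e}, with constants depending on
$\ell$. Put
\[
I_\ell:=\int_{\R^3_+}\bigl(g\cdot\Psi^\ell(0,x)
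-f\cdot\partial_t\Psi^\ell(0,x)\bigr)dx .
\]
Since the data have compact support, Proposition \ref{pr:Psi} gives
\begin{equation}\label{eq:Il}
\lim_{\ell\to\infty}I_\ell=\Psi_3(0,0)\int g\cdot e_3\,dx .
\end{equation}
Take a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,1/2]$ and
$\chi=0$ on $[1,\infty)$. Set $\chi_T(t)=\chi(t/T)^{2p'}$ and
\[
G(t):=\int_{\R^3_+}|u|^p\Psi_3^\ell\,dx,\qquad
Z(T):=\int_0^TG\chi_T\,dt,\qquad Y(T):=\int_{T/2}^TG\chi_T\,dt .
\]

\begin{lemma}\label{le:key}
For every $\ell\ge1$ there is $C_\ell$ such that
\begin{equation}\label{eq:key}
|\eps I_\ell+Z(T)|\le C_\ell\,T^{-\frac{3-p}{2p}}\,Y(T)^{1/p},
\qquad1\le T<T_\eps .
\end{equation}
\end{lemma}

\begin{proof}
We multiply the equation by $\chi_T\Psi^\ell$ and integrate by parts. No terms
arise on $z=0$, because $u$ and $\Psi^\ell$ are both traction free, and none at
infinity, because $u$ has compact support. We get
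\[
\eps I_\ell+Z(T)=\int_{T/2}^T\int_{\R^3_+}
u\cdot\bigl(\chi_T''\Psi^\ell+2\chi_T'\partial_t\Psi^\ell\bigr)dx\,dt .
\]
Since $2p'-2=2p'/p$, we have $T|\chi_T'|+T^2|\chi_T''|\lesssim\chi_T^{1/p}$. On
the support of the integrand, $|x|\lesssim T$ and $d\lesssim T$. So, by
\eqref{eq:Psi_e}, the integrand is
$O(T^{-1}d^{-1}|u|\chi_T^{1/p}\Psi_3^\ell)$. H\"older's inequality yields
\[
|\eps I_\ell+Z(T)|\lesssim T^{-1}Y(T)^{1/p}
\Bigl(\int_{T/2}^T\int_{|x|\lesssim T}\Psi_3^\ell\,d^{-p'}dx\,dt\Bigr)^{1/p'}.
\]
We use cylindrical coordinates and $\rho\lesssim T$. The last integral is at
most a constant times
\[
T\cdot T^{-1/2}\cdot T\int_0^\infty\int_{\R}
(1+z+|s|)^{-\frac12-\delta-p'}ds\,dz\lesssim T^{3/2},
\]
because $p'\ge3/2$ and $\delta>0$. Finally,
$\frac3{2p'}-1=-\frac{3-p}{2p}$.
\end{proof}

\subsection{Blow-up}

\begin{proof}[Proof of Theorem \ref{th:blow} (i)]
By \eqref{eq:Il}, we can fix $\ell$ with $I_\ell>0$. We may assume $T_\eps>1$.

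Let $p<3$. Since $Y\le Z$, \eqref{eq:key} and Young's inequality give
\[
\eps I_\ell\lesssim T^{-\frac{3-p}{2(p-1)}},\qquad1\le T<T_\eps .
\]
This is the required bound.

Let $p=3$, and put $W(T)=\int_1^TY(\tau)\,d\tau/\tau$. We have
$\chi_\tau\le\chi_T$ for $\tau\le T$. Hence Fubini's theorem gives
\[
W(T)\le\int_0^TG(t)\chi_T(t)\int_t^{2t}\frac{d\tau}\tau\,dt\le Z(T).
\]
Thus \eqref{eq:key} implies $(\eps I_\ell+W(T))^3\le C_\ell^3\,TW'(T)$. We divide
by $T(\eps I_\ell+W(T))^3$ and integrate from $1$ to $T$. The result is
$\log T\le\frac12C_\ell^3(\eps I_\ell)^{-2}$ for all $1\le T<T_\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:blow} (ii)]
Suppose that $T_\eps=\infty$, and let $\ell\ge1$. By \eqref{eq:key} we have
$Z\le\eps|I_\ell|+C_\ell Z^{1/p}$, so $Z(T)$ is bounded. Hence $G$ is integrable
on $(0,\infty)$, and $Y(T)\to0$ as $T\to\infty$. Passing to the limit in
\eqref{eq:key}, we obtain
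\begin{equation}\label{eq:id}
\int_0^\infty\int_{\R^3_+}|u|^p\Psi_3^\ell\,dx\,dt=-\eps I_\ell .
\end{equation}
As $\ell\to\infty$, $\Psi_3^\ell$ tends pointwise to $\Psi_3(0,0)>0$. By Fatou's
lemma and \eqref{eq:Il},
\begin{equation}\label{eq:Lp}
\int_0^\infty\int_{\R^3_+}|u|^p\,dx\,dt\le\eps\|g\|_{L^1}.
\end{equation}

Now take $\ell=1$ in \eqref{eq:id}. Since $u\not\equiv0$, we must have $I_1<0$.
Thus, if $I_1\ge0$, no $\eps>0$ gives a global solution. If $I_1<0$, we split the
integral in \eqref{eq:id} at a time $T_0$. Before $T_0$ we use the local theory.
After $T_0$ we use \eqref{eq:Lp} and $\Psi_3\lesssim t^{-1/2}$. For small $\eps$
this gives
\[
\eps|I_1|\le C(T_0)\eps^p+CT_0^{-1/2}\eps\|g\|_{L^1}.
\]
We choose $T_0$ so that $CT_0^{-1/2}\|g\|_{L^1}\le|I_1|/2$. Then the inequality
is false for all sufficiently small $\eps$.
\end{proof}

\section{Global existence and lower bounds of the lifespan}

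In this section we prove Theorem \ref{th:exist}. We work with norms in which the
angle $\theta$ is integrated first and the time second. The advantage is that
all linear estimates reduce to one estimate at a fixed frequency. The use of
$L^2$ norms in the angular variables follows \cite{HMSSZ}.

\subsection{Waves of fixed frequency}

We recall the eigenfunction expansion of $A$. Let $c_1=c_P$ and $c_2=c_3=c_S$.
For $\xi=(\eta,\zeta)\in\R^2\times(0,\infty)$ with $\eta\ne0$, let
$\mathbf n_1,\mathbf n_2,\mathbf n_3$ be the unit polarizations of the P, SV and
SH waves with wave vector $(\eta,-\zeta)$. For $j=1,2,3$, put $\omega=c_j|\xi|$
and
\[
\psi_j(x,\xi)=e^{iy\cdot\eta}\bigl(e^{-i\zeta z}\mathbf n_j
+e^{i\zeta_Pz}\mathbf a_P+e^{i\zeta_Sz}\mathbf a_S\bigr),\qquad
\zeta_k=\bigl(\omega^2/c_k^2-|\eta|^2\bigr)^{1/2}.
\]
The roots are taken in $[0,\infty)\cup i(0,\infty)$. The last two terms are the
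reflected P and S waves of frequency $\omega$, and their amplitudes are
determined by $\sigma(\psi_j)e_3=0$ at $z=0$. For $\eta\in\R^2\setminus\{0\}$ let
\[
\psi_R(x,\eta)=C_R|\eta|^{1/2}\,U_{\eta/|\eta|}[e^{i|\eta|\,\cdot}](0,x),
\]
where $C_R$ is chosen so that $\int_0^\infty|\psi_R|^2dz=1$.

\begin{thm}[Dermenjian and Guillot \cite{DG}]\label{th:DG}
The map
\begin{multline*}
(h_1,h_2,h_3,h_R)\mapsto
(2\pi)^{-3/2}\sum_{j=1}^3\int_{\zeta>0}\psi_j(x,\xi)h_j(\xi)\,d\xi\\
+(2\pi)^{-1}\int_{\R^2}\psi_R(x,\eta)h_R(\eta)\,d\eta
\end{multline*}
extends to a unitary operator from $L^2(\R^3_+)^3\oplus L^2(\R^2)$ onto
$L^2(\R^3_+;\C^3)$. Under it, $B$ corresponds to multiplication of $h_j$ by
$c_j|\xi|$ and of $h_R$ by $c_R|\eta|$.
\end{thm}

We need two facts about the amplitudes. First, the flux
$\im(\sigma(\psi_j)e_3\cdot\overline{\psi_j})$ does not depend on $z$ and
vanishes at $z=0$. Averaging it over large $z$, we find
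\begin{equation}\label{eq:flux}
\sum_{k\in\{P,S\},\ \zeta_k>0}c_k^2\zeta_k|\mathbf a_k|^2=c_j^2\zeta .
\end{equation}

Second, an evanescent term occurs only for $j=2$ and
$\omega/c_P<|\eta|<\omega/c_S$. In this case $\zeta_S=\zeta$, and
$\zeta_P=i\kappa$ with $\kappa>0$. Let $\omega=1$ and $D=c_S^{-2}-2|\eta|^2$. If
we write $\mathbf a_P=c_Sr(\eta,\zeta_P)$ and solve the two boundary conditions,
we get
\[
|r|=\frac{4|\eta|\,\zeta\,|D|}{\bigl|D^2+4i|\eta|^2\zeta\kappa\bigr|}.
\]
The denominator has no zero on the closed annulus
$1/c_P\le|\eta|\le1/c_S$. Indeed, $D=-c_S^{-2}$ when $\zeta=0$, and
$D=c_S^{-2}-2c_P^{-2}>0$ when $\kappa=0$, because $\lambda>0$. Therefore
\begin{equation}\label{eq:evan}
|\mathbf a_P|\lesssim\zeta .
\end{equation}

A general wave of frequency one has the form
\[
\mathcal W[\gamma](x)=\sum_{j=1}^3\int_{|\eta|<1/c_j}
\psi_j(x,(\eta,\zeta))\gamma_j(\eta)\frac{d\eta}\zeta
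+\int_{S^1}\psi_R(x,\nu/c_R)\gamma_R(\nu)\,d\nu ,
\]
where $\zeta=(c_j^{-2}-|\eta|^2)^{1/2}$. Note that $d\eta/\zeta$ is a constant
multiple of the surface measure on the sphere $|\xi|=1/c_j$. We put
\[
\|\gamma\|_*^2=\sum_{j=1}^3\int|\gamma_j|^2\frac{d\eta}\zeta
+\int_{S^1}|\gamma_R|^2d\nu .
\]
Let $L^q_R$ denote the $L^q$ space of $\{\rho,z>0,\ \rho^2+z^2<R^2\}$ with the
measure $\rho\,d\rho\,dz$.

\begin{lemma}\label{le:fixed}
For all $R>0$ we have
\[
\|\mathcal W[\gamma]\|_{L^q_RL^2_\theta}\le
\begin{cases}
C_q\,R^{\frac2q-\frac12}\|\gamma\|_*,&3<q<4,\\
C\,(q-4)^{-1/4}\|\gamma\|_*,&4<q\le9/2,
\end{cases}
\]
where $C$ does not depend on $q$.
\end{lemma}

\begin{proof}
We treat the three kinds of terms separately. For the first two we estimate the
stronger norm of $L^q(|x|<R)$.

\emph{Propagating terms.} Each incident term, and each reflected term with real
$\zeta_k$, is the Fourier transform of a density on a sphere. For a reflected
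term, the density with respect to $d\eta/\zeta_k$ is
$\mathbf a_k\gamma_j\zeta_k/\zeta$. By \eqref{eq:flux},
\[
\int\Bigl|\mathbf a_k\gamma_j\frac{\zeta_k}\zeta\Bigr|^2\frac{d\eta}{\zeta_k}
\lesssim\int|\gamma_j|^2\frac{d\eta}\zeta .
\]
The Stein--Tomas theorem \cite[Chapter IX]{Ste} states that the Fourier transform
of an $L^2$ density on a sphere is bounded in $L^q(\R^3)$ by the $L^2$ norm of
the density, for $4\le q\le\infty$. By Plancherel's theorem in local coordinates,
its norm in $L^2(|x|<R)$ is at most $CR^{1/2}$ times that $L^2$ norm. H\"older's
inequality between $L^2$ and $L^4$ gives the bound for $q<4$.

\emph{The evanescent term.} This is
\[
E(y,z)=\int_{1/c_P<|\eta|<1/c_S}e^{iy\cdot\eta-\kappa z}\,
\frac{\mathbf a_P\gamma_2}\zeta\,d\eta,\qquad\kappa=(|\eta|^2-c_P^{-2})^{1/2}.
\]
By \eqref{eq:evan}, the function $\mathbf a_P\gamma_2/\zeta$ has $L^2(d\eta)$
norm $O(\|\gamma\|_*)$. Let $1/l=1/2-1/q$. The Hausdorff--Young and H\"older
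inequalities, together with $|\eta|\,d|\eta|=\kappa\,d\kappa$, give
\[
\|E(\cdot,z)\|_{L^q_y}\lesssim\|e^{-\kappa z}\|_{L^l(d\eta)}\|\gamma\|_*
\lesssim(1+z)^{-(1-2/q)}\|\gamma\|_* .
\]
For $q>3$ the right-hand side belongs to $L^q_z$. This suffices unless $q<4$ and
$R<1$. In that case we use $|E|\lesssim\|\gamma\|_*$ and
$R^{3/q}\le R^{2/q-1/2}$.

\emph{The Rayleigh term.} Each of its components is a finite sum of terms
\[
e^{-cz}\int_{S^1}e^{iy\cdot\nu/c_R}h(\nu)\,d\nu,\qquad c>0,\quad
\|h\|_{L^2}\lesssim\|\gamma\|_* .
\]
Let $h_n$ be the Fourier coefficients of $h$. The $L^2_\theta$ norm of the
integral is a constant times $(\sum_n|h_n|^2J_n(\rho/c_R)^2)^{1/2}$. By
Minkowski's inequality, it suffices to bound $J_n$ in $L^q(\rho\,d\rho)$
uniformly in $n\ge0$. Krasikov \cite{Kra} proved that
$|\rho^2-n^2+\frac14|^{1/4}|J_n(\rho)|<\sqrt{2/\pi}$ for $n\ge1$. We also have
$|J_n|\le1$ and $|J_0(\rho)|\lesssim\rho^{-1/2}$. Therefore
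$|J_n(\rho)|\lesssim(1+|\rho^2-n^2|)^{-1/4}$ for all $n$, and
\[
\int_0^R|J_n(\rho)|^q\rho\,d\rho\lesssim
\int_0^{R^2}\frac{d\tau}{(1+|\tau-n^2|)^{q/4}}\le
\begin{cases}
C_qR^{2-q/2},&q<4,\\
8/(q-4),&q>4.
\end{cases}
\]
Since $(q-4)^{-1/q}\le(q-4)^{-1/4}$ for $4<q\le9/2$, the proof is complete.
\end{proof}

\subsection{Space-time estimates}

Fix $R\ge1$. For $T>0$ define
\[
\|v\|_{X_T^{q,a}}:=\bigl\|\,\|v\|_{L^a_t((0,T);L^2_\theta)}\bigr\|_{L^q_R},
\qquad
K:=\begin{cases}R^{\frac2q-\frac12},&3<q<4,\\(q-4)^{-1/4},&4<q\le9/2.\end{cases}
\]

\begin{lemma}\label{le:hom}
Let $2<a<\infty$. Put $s(q,a)=1-\frac1q-\frac1a$ if $3<q<4$, and
$s(q,a)=\frac32-\frac3q-\frac1a$ if $4<q\le9/2$. Then
\[
\|e^{\pm itB}h\|_{X_T^{q,a}}\lesssim K\|B^{s(q,a)}h\| .
\]
The constant is independent of $R$ and $T$, and it is uniform for $4<q\le9/2$
and $3\le a\le4$.
\end{lemma}

\begin{proof}
By density we may assume that the functions $h_j,h_R$ which represent $h$ in
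Theorem \ref{th:DG} are continuous and compactly supported away from the origin.
We pass to polar coordinates. With suitable constants, put
\[
\gamma_j^\omega=C_j\,\omega\,h_j(\omega\xi)\quad(|\xi|=1/c_j),\qquad
\gamma_R^\omega=C\omega^{1/2}h_R(\omega\nu/c_R).
\]
Then
\[
e^{\pm itB}h=\int_0^\infty e^{\pm it\omega}\,\omega\,
\mathcal W[\gamma^\omega](\omega x)\,d\omega,\qquad
\int_0^\infty\omega^{2s}\|\gamma^\omega\|_*^2\,d\omega\approx\|B^sh\|^2 .
\]
For fixed $(\rho,z)$ we apply the Sobolev embedding
$\dot H^{1/2-1/a}(\R)\subset L^a(\R)$ to functions of $t$ with values in
$L^2_\theta$. Then we use Minkowski's inequality, which is allowed since $q\ge2$.
We obtain
\[
\|e^{\pm itB}h\|_{X_T^{q,a}}^2\lesssim\int_0^\infty
\Bigl(\omega^{\frac32-\frac1a-\frac3q}
\|\mathcal W[\gamma^\omega]\|_{L^q_{\omega R}L^2_\theta}\Bigr)^2d\omega .
\]
It remains to apply Lemma \ref{le:fixed} with radius $\omega R$.
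\end{proof}

We now choose the exponents. When $1+\sqrt2<p<3$, we take
\begin{equation}\label{eq:exp1}
q=p+1,\qquad a=\frac{p^2-1}2,\qquad b=\frac ap,\qquad s=\frac{p-2}{p-1}.
\end{equation}
Here $b>1$ is equivalent to $p>1+\sqrt2$. The value of $s$ is the one which
appears in the scalar low regularity theory of Lindblad and Sogge \cite{LS}. When
$p\ge3$, we take
\begin{equation}\label{eq:exp2}
4<q\le\frac92,\qquad\frac1a=1-\frac3q,\qquad b=a',\qquad s=\frac12,
\end{equation}
so that $3\le a<4$. In both cases a direct calculation shows that
\[
1<b<2<a,\qquad s(q,a)=s,\qquad s(q,b')=1-s .
\]

\begin{prop}\label{pr:inh}
Assume \eqref{eq:exp1} or \eqref{eq:exp2}. Let $\mathcal G\in L^1(0,T;L^2)$ be
supported in $|x|\le R$, and let $v$ be the solution of
$\partial_t^2v+Av=\mathcal G$ given by Duhamel's formula. Then
\[
K^{-1}\|v\|_{X_T^{q,a}}+\sup_{0\le t\le T}\|B^sv(t)\|
\lesssim\|B^sv(0)\|+\|B^{s-1}\partial_tv(0)\|+K\|\mathcal G\|_{X_T^{q',b}} .
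\]
The constant is independent of $R$, of $T$, and of the choice of $q$ in
\eqref{eq:exp2}.
\end{prop}

\begin{proof}
Lemma \ref{le:hom} handles the data, so we may assume that they vanish. By the
dual of Lemma \ref{le:hom} for the pair $(q,b')$, every interval
$J\subset(0,T)$ satisfies
\[
\Bigl\|B^{s-1}\int_Je^{\mp i\tau B}\mathcal G(\tau)\,d\tau\Bigr\|
\lesssim K\|1_J\mathcal G\|_{X_T^{q',b}} .
\]
Taking $J=(0,t)$ gives the bound for $B^sv$. Combining the same inequality with
Lemma \ref{le:hom} for the pair $(q,a)$, we get
\begin{equation}\label{eq:vJ}
\|v_J\|_{X_T^{q,a}}\lesssim K^2\|1_J\mathcal G\|_{X_T^{q',b}},\qquad
v_J(t):=\int_J\frac{\sin((t-\tau)B)}B\,\mathcal G(\tau)\,d\tau .
\end{equation}

To restrict the integration to $\tau<t$, we use the argument of Christ and
Kiselev \cite{CK}, which was adapted to this order of the norms in \cite{MR}. We
include it in order to follow the constants. Let $r=\max\{q',b\}<2$, and note
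that $r\le3/2$ under \eqref{eq:exp2}. For disjoint time intervals $J_k$ and
arbitrary functions $v_k$, Minkowski's inequality gives
\[
\sum_k\|1_{J_k}\mathcal G\|_{X_T^{q',b}}^r
\le\|1_{\cup J_k}\mathcal G\|_{X_T^{q',b}}^r,\qquad
\Bigl\|\sum_k1_{J_k}v_k\Bigr\|_{X_T^{q,a}}^2\le\sum_k\|v_k\|_{X_T^{q,a}}^2 .
\]
Normalize $\|\mathcal G\|_{X_T^{q',b}}=1$, and put
$\Phi(t)=\|1_{(0,t)}\mathcal G\|_{X_T^{q',b}}^r$. This function is continuous and
nondecreasing, and by the first inequality
\[
\|1_{(t_1,t_2)}\mathcal G\|_{X_T^{q',b}}^r\le\Phi(t_2)-\Phi(t_1).
\]
For $n\ge0$ and $0\le k<2^n$, let $J_{n,k}^-$ and $J_{n,k}^+$ be the preimages
under $\Phi$ of the left and right halves of the $k$-th dyadic subinterval of
$[0,1]$ of length $2^{-n}$. The rectangles $J_{n,k}^-\times J_{n,k}^+$ partition
the set $\{(\tau,t):\Phi(\tau)<\Phi(t)\}$. Also, $\mathcal G$ vanishes on every
interval on which $\Phi$ is constant. Hence
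$v=\sum_{n,k}1_{J_{n,k}^+}v_{J_{n,k}^-}$. By \eqref{eq:vJ},
\[
\|v\|_{X_T^{q,a}}\lesssim K^2\sum_{n\ge0}\bigl(2^n\,2^{-2n/r}\bigr)^{1/2}
\lesssim K^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:exist}}

Fix $T_*\ge e^2$ and put $R=R_0+c_PT_*$, so that $u(t)$ is supported in
$|x|\le R$ for $t\le T_*$. For $p<3$ we use \eqref{eq:exp1}. For $p\ge3$ we use
\eqref{eq:exp2} with
\[
q=4+\frac1{\log T_*}\quad(p=3),\qquad q=\min\Bigl\{p+1,\frac92\Bigr\}\quad(p>3).
\]
All constants below are independent of $T_*$.

Let $\Omega v=\partial_\theta v-e_3\times v$ be the generator of the rotations
about the vertical axis. These rotations commute with $A$. Put
$\Gamma=(\partial_t,\Omega)$. Since $F\in C^2$, $u$ is locally bounded and
$H^1\subset L^4$, the usual argument with difference quotients shows that, for
$|j|\le2$,
\[
\Gamma^ju\in C([0,T_\eps);H^1)\cap C^1([0,T_\eps);L^2),\qquad
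(\partial_t^2+A)\Gamma^ju=\Gamma^j(F(u))\in C([0,T_\eps);L^2).
\]
The data of $\Gamma^ju$ are compactly supported in $\R^3_+$ and are $O(\eps)$ in
$H^1\times L^2$. For small $\eps$ we have $T_\eps>1$, and the energy inequality
gives $\|\Gamma^j(F(u))\|\lesssim\eps$ on $[0,1]$. By duality from
\eqref{eq:Korn},
\begin{equation}\label{eq:neg}
\|B^{s-1}h\|\lesssim\|h\|_{L^{6/5}}+\|h\| .
\end{equation}

For $1\le T<\min\{T_*,T_\eps\}$ define
\[
N(T)=\sum_{|j|\le2}\|\Gamma^ju\|_{X_T^{q,a}},\qquad
S(T)=\sup_{t\le T}\bigl(\|B^su(t)\|+\|Au(t)\|\bigr),
\]
and $\mathcal X(T)=K^{-1}N(T)+S(T)$. Duhamel's formula, Lemma \ref{le:hom},
Minkowski's inequality and \eqref{eq:neg} show that $\mathcal X(T)$ is finite and
that $\mathcal X(1)\lesssim\eps$. Being finite, $\mathcal X$ is continuous in $T$
by dominated convergence.

\emph{Step 1: the bound for $S$.} We claim that
\begin{equation}\label{eq:emb}
\|u(t)\|_{L^{2p}}+\|u(t)\|_{L^\infty}\lesssim S(T),\qquad t\le T .
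\end{equation}
Since $s<1$, \eqref{eq:Korn} gives this bound for the $L^6$ and $L^\infty$ norms,
which settles the case $p\ge3$. For $p<3$, let $u_k$ be the spectral projection
of $u(t)$ onto $2^k\le B<2^{k+1}$. Interpolation between $L^2$ and $L^6$ gives
$\|u_k\|_{L^{2p}}\lesssim2^{k\vartheta}\|u_k\|$ with
$\vartheta=\frac32-\frac3{2p}$. As $s<\frac12<\vartheta<2$, we can sum in $k$.
This proves \eqref{eq:emb}.

Next we split $Au$ at $B=1$, and use $Au=F(u)-\partial_t^2u$ for the high
frequencies. This gives
\[
\|Au\|\le\|B^su\|+\|B^s\partial_t^2u\|+\|F(u)\|,\qquad
\|F(u)\|\lesssim S(T)^p .
\]
Applying Proposition \ref{pr:inh} to each $\Gamma^ju$, we conclude that
\begin{equation}\label{eq:X1}
\mathcal X(T)\lesssim\eps+\mathcal X(T)^p
+K\sum_{|j|\le2}\|\Gamma^j(F(u))\|_{X_T^{q',b}} .
\end{equation}

\emph{Step 2: the nonlinear term.} For fixed $(\rho,z)$, put
\[
n(t)=\sum_{|j|\le2}\|\Gamma^ju(t)\|_{L^2_\theta},\qquad
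\mathcal N(\rho,z)=\|n\|_{L^a(0,T)} .
\]
Then $\|\mathcal N\|_{L^q_R}\le N(T)$. The Sobolev inequality on the circle gives
$\|u\|_{L^\infty_\theta}+\|\Gamma u\|_{L^\infty_\theta}\lesssim n$. So the chain
rule yields
\begin{equation}\label{eq:chain}
\sum_{|j|\le2}\|\Gamma^j(F(u))\|_{L^2_\theta}
\lesssim\|u\|_{L^\infty_\theta}^{p-2}\,n^2 .
\end{equation}

When $p<3$, the right-hand side is $O(n^p)$. Since $pb=a$ and $pq'=q$, the sum in
\eqref{eq:X1} is $O(N(T)^p)$.

When $p\ge3$, we also apply the Sobolev inequality in $t$ to $u$ and $\Omega u$.
As $T\ge1$, it shows that $\|u\|_{L^l_tL^\infty_\theta}\lesssim\mathcal N$ for
$a\le l\le\infty$. Let $1\le k\le p-2$ be a real number, and define $l$ by
$k/l=1-3/a$. Since $3\le a<4$, we have $a\le l\le\infty$, and also
$1/b=2/a+k/l$. By \eqref{eq:emb} and H\"older's inequality, the $L^b(0,T)$ norm
of \eqref{eq:chain} is at most a constant times
\[
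S(T)^{p-2-k}\,\mathcal N^{2+k}.
\]
For $p>3$ we take $k=q-3$. Then $(2+k)q'=q$, and the sum in \eqref{eq:X1} is
$O(S(T)^{p+1-q}N(T)^{q-1})$. For $p=3$ we take $k=1$. H\"older's inequality on
the ball of radius $R$ gives
\[
\|\mathcal N^3\|_{L^{q'}_R}\lesssim R^{3(1-4/q)}N(T)^3\lesssim N(T)^3,
\]
by our choice of $q$.

\emph{Step 3: conclusion.} Recall that $N\le K\mathcal X$ and $K\ge1$. The factor
$K$ is a constant for $p>3$, while $K^4=\log T_*$ for $p=3$ and
$K^{p+1}\approx T_*^{(3-p)/2}$ for $p<3$. Therefore
\[
\mathcal X(T)\le C_0\eps+C_0\Lambda\,\mathcal X(T)^p,\qquad
\Lambda=\begin{cases}
1,&p>3,\\
\log T_*,&p=3,\\
T_*^{(3-p)/2},&1+\sqrt2<p<3.
\end{cases}
\]
We may assume that $\mathcal X(1)\le C_0\eps$. If
$C_0\Lambda(2C_0\eps)^{p-1}<1/2$, then by continuity
$\mathcal X(T)\le2C_0\eps$ for all $1\le T<\min\{T_*,T_\eps\}$. By
\eqref{eq:emb}, $u$ is then bounded up to that time, and so $T_\eps\ge T_*$.

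For $p>3$ and small $\eps$, the condition holds for every $T_*$. For $p=3$ it
holds with $T_*=\exp(c\eps^{-2})$, and for $p<3$ with
$T_*=c\eps^{-2(p-1)/(3-p)}$. This proves Theorem \ref{th:exist}. \qed

\end{document}
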